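\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\let\phi=\varphi

\begin{document}

\title{A short proof of the tower bound for Ramsey numbers of daisies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_r(m,k)$ be the $2$-color Ramsey number of the daisy $\{K\cup P: P\in M^{(r)}\}$, where $K$ and $M$ are disjoint sets of sizes $k$ and $m$. Sales proved that $D_r(m,k)$ is at least an $(r-2)$-fold exponential of $ck^{-2}m^{2^{4-r}}$ for large $m$. We give a short, self-contained proof, using a stepping-up coloring defined by a single formula. The proof also raises the exponent of $m$ from $2^{4-r}$ to $2$, as in the classical lower bound for complete $r$-graphs.
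\end{abstract}

\maketitle

\section{Introduction}

We write $[N]$ for $\{1,\ldots,N\}$ and $X^{(r)}$ for the family of $r$-element subsets of $X$. The tower functions are $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. All colorings use the two colors $0$ and $1$.

Let $K$ and $M$ be disjoint sets with $|K|=k$ and $|M|=m$. The hypergraph
\[
\{K\cup P:\: P\in M^{(r)}\}
\]
is called an \emph{$(r,m,k)$-daisy}, with \emph{kernel} $K$ and \emph{universe of petals} $M$. Its Ramsey number $D_r(m,k)$ is the least $N$ for which every coloring of $[N]^{(k+r)}$ has a monochromatic $(r,m,k)$-daisy.

The study of daisies began with the Tur\'an problems of Bollob\'as, Leader and Malvenuto~\cite{BLM}. The Ramsey problem was taken up by Pudl\'ak and R\"odl~\cite{PR} and by Pudl\'ak, R\"odl and Sales~\cite{PRS}. The case $k=0$ is the usual Ramsey number $R_r(m)$, and fixing the kernel shows that $D_r(m,k)\leq R_r(m)+k$. For $r\geq 3$ and large $m$, the classical bounds of Erd\H{o}s, Hajnal and Rado (see \cite{EHR,GRS}) read
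\begin{equation}\label{eq:classical}
t_{r-2}(am^2)\leq R_r(m)\leq t_{r-1}(bm),
\end{equation}
where $a,b>0$ depend only on $r$. Sales showed that daisies have a lower bound of the same height.

\begin{theorem}[Sales \cite{S}]\label{th:sales}
There is an absolute constant $c>0$ such that, for all $r\geq 3$, $k\geq 1$ and $m\geq m_0(r,k)$,
\[
D_r(m,k)\geq t_{r-2}\big(ck^{-2}m^{2^{4-r}}\big).
\]
\end{theorem}

The purpose of this note is to give a simpler proof. The argument yields the following stronger statement, which for fixed $r$ and $k$ has the same form as the lower bound in~\eqref{eq:classical}.

\begin{theorem}\label{th:main}
For every $r\geq 3$ there is a constant $c_r>0$ such that, for all $k\geq 1$ and $m\geq k^{r-2}/c_r$,
\[
D_r(m,k)\geq t_{r-2}\big(c_rk^{6-2r}m^2\big).
\]
\end{theorem}

Theorem~\ref{th:sales} follows with $c=\min\{c_3,1\}$. This is immediate for $r=3$. For $r\geq 4$ and large $m$ we have $c_rk^{6-2r}m^2\geq m\geq ck^{-2}m^{2^{4-r}}$.

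Like the proof in \cite{S}, ours adapts the stepping-up lemma \cite{EHR,GRS}. The obstacle is that a coloring does not know which vertices of an edge belong to the kernel. Sales sorts the maximal combs of a binary tree associated with the edge into six types, adds up their colors modulo~$2$, and passes to a subdaisy on which only one summand varies. That last step costs a square root at each stage of the induction. We instead apply the old coloring once, to a set of levels of the tree, and add the number of pairs of sibling leaves. No classification of combs is needed, and only a factor independent of $m$ is lost at each stage.

Several ingredients come from earlier work. From \cite{S} we take the auxiliary trees, the idea of a comb with a handle and teeth, the use of a sum modulo $2$, and the induction over all kernel sizes up to $k$. Pudl\'ak and R\"odl \cite{PR} used pairs of sibling leaves, and a projection of selected nodes to their levels, to construct extractors. Our description of the trees by repeated splitting, and the descent through larger children in Section~\ref{sec:proof}, appear in the work of He, Nie, Wigderson and Yu \cite{HNWY}. What is new is the coloring~\eqref{eq:chi}, together with the exchange argument of Proposition~\ref{prop:large}. No outside result is used in the proof.

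Section~\ref{sec:trees} sets up the trees and Section~\ref{sec:coloring} defines the coloring. Section~\ref{sec:combs} contains two restrictions on the combs of a monochromatic daisy, from which we deduce Theorem~\ref{th:main} in Section~\ref{sec:proof}.

\section{Auxiliary trees}\label{sec:trees}

Let $X\subseteq\{0,1\}^N$ be nonempty. A \emph{cluster} of $X$ is a nonempty set consisting of all members of $X$ that begin with a given, possibly empty, string. Any two clusters are nested or disjoint. The \emph{level} $\delta(C)\in[N]$ of a cluster $C$ with $|C|\geq 2$ is the first coordinate on which the members of $C$ do not all agree. This coordinate splits $C$ into two clusters, its \emph{left child} (entry $0$) and its \emph{right child} (entry $1$), and $C$ is their \emph{parent}.

The clusters are thus the nodes of a binary tree $T_X$ with root $X$. It has $|X|$ leaves, which we identify with the members of $X$, and $|X|-1$ inner nodes. Inner nodes that are strictly nested have different levels. The \emph{shape} of $T_X$ is the underlying rooted tree, with left and right distinguished but with levels forgotten. The following is immediate from the definitions.

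\begin{fact}\label{fact:subtree}
Let $\emptyset\neq X\subseteq W\subseteq\{0,1\}^N$. The clusters of $X$ are the nonempty sets $X\cap C$, where $C$ is a cluster of $W$. If $X$ meets both children of $C$, then these two intersections are the children of $X\cap C$, in the same order, and $\delta(X\cap C)=\delta(C)$.
\end{fact}

Clusters of size four play a special role. In bracket notation, they have five possible shapes:
\[
\underbrace{(((\bullet\,\bullet)\,\bullet)\,\bullet)\quad(\bullet\,(\bullet\,(\bullet\,\bullet)))}_{\text{straight}}
\qquad
((\bullet\,(\bullet\,\bullet))\,\bullet)\quad(\bullet\,((\bullet\,\bullet)\,\bullet))\quad((\bullet\,\bullet)\,(\bullet\,\bullet)).
\]
We call a cluster \emph{straight} if it has size four and one of the first two shapes.

\begin{definition}\label{def:visible}
An inner node $C$ of $T_X$ is \emph{visible} if $|C|\geq 4$ or if $C$ is contained in a straight cluster of $X$. Let $\Lambda(X)\subseteq[N]$ be the set of levels of the visible nodes, and let $p(X)$ be the number of clusters of $X$ of size two.
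\end{definition}

Both $\Lambda$ and $p$ can be computed locally.

\begin{lemma}\label{lem:local}
Let $C$ be a cluster of $W\subseteq\{0,1\}^N$ and let $Z\subseteq W\setminus C$. There are a set $L\subseteq[N]$ with $|L|\leq|Z|$ and an integer $q$ such that every $Y\subseteq C$ with $|Y|\geq 4$ satisfies
\[
\Lambda(Z\cup Y)=L\cup\Lambda(Y)\qquad\text{and}\qquad p(Z\cup Y)=q+p(Y).
\]
\end{lemma}

\begin{proof}
Fix $y\in C$. By Fact~\ref{fact:subtree}, the tree $T_{Z\cup Y}$ is obtained from $T_{Z\cup\{y\}}$ by replacing the leaf $y$ with $T_Y$, and all nodes keep their levels. Consider the $|Z|$ inner nodes of $T_{Z\cup\{y\}}$. Those containing $y$ become clusters of size at least five, so they are visible and do not contribute to $p$. The others are subsets of $Z$ and are unchanged. No cluster of size four meets both $Z$ and $Y$. Hence the visibility of a node inside $Z$ does not depend on $Y$, and a node inside $Y$ is visible in $T_{Z\cup Y}$ exactly when it is visible in $T_Y$.
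\end{proof}

\section{The stepping-up coloring}\label{sec:coloring}

We color all subsets of the ground set at once. Such a coloring is \emph{$(r,m,k)$-good} if it has no monochromatic $(r,m,j)$-daisy for any $0\leq j\leq k$.

Given a coloring $\phi$ of the subsets of $[N]$, define a coloring $\chi$ of the subsets of $\{0,1\}^N$ by $\chi(\emptyset)=0$ and, for $X\neq\emptyset$,
\begin{equation}\label{eq:chi}
\chi(X)=\phi(\Lambda(X))+p(X)\pmod 2.
\end{equation}

Each summand will rule out one configuration in a monochromatic daisy while the other summand stays constant. Along a long comb, $p$ is constant and the sets $\Lambda$ run through a daisy in $[N]$. In a comb with several large teeth, we can move one vertex from one tooth to another so that $p$ changes by one and $\Lambda$ stays the same. Definition~\ref{def:visible} is chosen to make both statements true.

\section{Combs in a monochromatic daisy}\label{sec:combs}

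Throughout this section, let $r\geq 4$, $k\geq 1$ and $n\geq k+r$, and let $\phi$ be $(r-1,n,k)$-good. Let $K,M\subseteq\{0,1\}^N$ be disjoint sets with $|K|\leq k$ such that $\chi$ is constant on $\{K\cup P: P\in M^{(r)}\}$, and put $W=K\cup M$.

\begin{definition}\label{def:comb}
Let $B_0,\ldots,B_t$ be clusters of $W$ with parents $C_0,\ldots,C_t$. They are the \emph{teeth} of a \emph{comb} with \emph{handle} $A\subseteq K$ if
\begin{enumerate}[label=(\alph*)]
\item $B_i\subseteq M$ and $C_i\cap K=A$ for $0\leq i\leq t$;
\item $C_{i-1}\subseteq C_i\setminus B_i$ for $1\leq i\leq t$;
\item the $B_i$ are all left children or all right children.
\end{enumerate}
The handle may be empty. A tooth is \emph{large} if it has at least three vertices.
\end{definition}

Any subsequence of the teeth is again a comb. Since $A\cup B_0\cup\dots\cup B_{i-1}$ lies in the child $C_i\setminus B_i$ of $C_i$, Fact~\ref{fact:subtree} describes the trees of sets chosen from a comb:
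\begin{enumerate}
\item[($\star$)] If $S\subseteq A\cup B_0\cup\dots\cup B_{i-1}$ and $Q\subseteq B_i$ are nonempty, then the root of $T_{S\cup Q}$ has level $\delta(C_i)$ and children $S$ and $Q$, with $Q$ on the same side as the teeth.
\end{enumerate}

\begin{proposition}\label{prop:long}
Every comb has at most $n+k$ teeth.
\end{proposition}

\begin{proof}
Suppose that $B_0,\ldots,B_{n+k}$ is a comb with handle $A$. Choose $y_i\in B_i$ for every $i$, and put $A'=A\cup\{y_0\}$. For $I\in[n+k]^{(r-1)}$ let
\[
Y_I=A'\cup\{y_i:\: i\in I\}\qquad\text{and}\qquad X_I=(K\setminus A)\cup Y_I.
\]
Each $X_I$ is an edge of the daisy.

By ($\star$), the tree $T_{Y_I}$ is built from $T_{A'}$ by attaching $r-1\geq 3$ leaves one after another, all on the same side. The new inner nodes have levels $\delta(C_i)$ for $i\in I$, and sizes $|A'|+1,\ldots,|A'|+r-1$. All of them are visible. This is clear if $|A'|\geq 3$. If $|A'|\leq 2$, then the new node of size four is straight and contains the smaller ones.

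The shape of $T_{Y_I}$ does not depend on $I$. Therefore neither does $p(Y_I)$, nor which of the $|A|$ inner nodes of $T_{A'}$ are visible in $T_{Y_I}$. Apply Lemma~\ref{lem:local} with $C=C_{n+k}$ and $Z=K\setminus A$. It shows that $p(X_I)$ is independent of $I$, and that
\[
\Lambda(X_I)=L\cup\{\delta(C_i):\: i\in I\}
\]
for a fixed set $L$ of size at most $|K\setminus A|+|A|\leq k$. As $\chi(X_I)$ is constant, so is $\phi(\Lambda(X_I))$. The levels $\delta(C_1),\ldots,\delta(C_{n+k})$ are distinct, so we may choose $n$ of them outside $L$. They form the universe of petals of an $(r-1,n,|L|)$-daisy with kernel $L$ that is monochromatic under $\phi$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:large}
Every comb has at most $r-1$ large teeth.
\end{proposition}

\begin{proof}
Suppose that $B_0,\ldots,B_{r-1}$ is a comb with handle $A$ whose teeth are all large. We first find two sets $Y,Y'\subseteq C_2$ of the same size, at least four, each consisting of $A$ and three or four vertices of $M$, such that
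\begin{equation}\label{eq:exchange}
\Lambda(Y')=\Lambda(Y)\qquad\text{and}\qquad p(Y')=p(Y)+1.
\end{equation}
Their trees are given by ($\star$) and shown in Figure~\ref{fig:exchange}.

\smallskip
\noindent\underline{Case 1:} $|A|\leq 1$. Let $a$ be the vertex of $A$, or a vertex of $B_0$ if $A$ is empty. Form $Y$ from $a$, two vertices of $B_1$ and one of $B_2$. Form $Y'$ from $a$, one vertex of $B_1$ and two of $B_2$. Both sets have size four and neither is straight, so only the roots are visible. Thus $\Lambda(Y)=\Lambda(Y')=\{\delta(C_2)\}$, while $p(Y)=1$ and $p(Y')=2$.

\smallskip
\noindent\underline{Case 2:} $|A|\geq 2$. Form $Y$ from $A$, three vertices of $B_1$ and one of $B_2$. Form $Y'$ from $A$, two vertices of $B_1$ and two of $B_2$. In both trees, the nodes strictly containing $A$ have levels $\delta(C_1)$ and $\delta(C_2)$ and size at least four. Every straight cluster lies inside $A$: the only other cluster that can have size four is $Y'\cap C_1$, and in that case it splits into two pairs. Thus $\Lambda(Y)=\Lambda(Y')=\Lambda(A)\cup\{\delta(C_1),\delta(C_2)\}$, while $p(Y)=p(A)+1$ and $p(Y')=p(A)+2$.

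\smallskip
Now let $Z$ consist of $K\setminus A$ and $r-|Y\cap M|\leq r-3$ vertices from $B_3\cup\dots\cup B_{r-1}$. Then $Z$ is disjoint from $C_2$, and both $Z\cup Y$ and $Z\cup Y'$ are edges of the daisy. By Lemma~\ref{lem:local} and \eqref{eq:exchange}, they have different colors under $\chi$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\begin{scope}[shift={(0,0)}]
\draw (0,3)--(1.5,0)--(3,3) (1,1)--(2,3) (1.5,2)--(1,3);
\fill (1.5,0) circle (0.14);
\node[above] at (0,3) {$a$};
\node[below] at (1.5,-0.2) {$Y$};
\end{scope}
\begin{scope}[shift={(4.5,0)}]
\draw (0,3)--(1.5,0)--(3,3) (0.5,2)--(1,3) (2.5,2)--(2,3);
\fill (1.5,0) circle (0.14);
\node[above] at (0,3) {$a$};
\node[below] at (1.5,-0.2) {$Y'$};
\end{scope}
\begin{scope}[shift={(12,0)}]
\draw (0,4)--(2,0)--(4,4) (1.5,1)--(3,4) (2,2)--(1,4) (1.5,3)--(2,4);
\fill (2,0) circle (0.14);
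\fill (1.5,1) circle (0.14);
\node[above] at (0,4) {$T_A$};
\node[below] at (2,-0.2) {$Y$};
\end{scope}
\begin{scope}[shift={(17.5,0)}]
\draw (0,4)--(2,0)--(4,4) (1,2)--(2,4) (1.5,3)--(1,4) (3.5,3)--(3,4);
\fill (2,0) circle (0.14);
\fill (1,2) circle (0.14);
\node[above] at (0,4) {$T_A$};
\node[below] at (2,-0.2) {$Y'$};
\end{scope}
\end{tikzpicture}
\caption{The shapes in Case 1 (left) and Case 2 (right), for teeth that are right children. Dots mark the visible nodes outside $T_A$. The triple in Case 2 may have either shape.}
\label{fig:exchange}
\end{figure}

\section{Main proof}\label{sec:proof}

It remains to count vertices. This gives our stepping-up lemma.

\begin{theorem}\label{th:stepup}
Let $r\geq 4$, $k\geq 1$ and $n\geq k+r$. If $\phi$ is $(r-1,n,k)$-good, then the coloring $\chi$ in \eqref{eq:chi} is $(r,16^rkn,k)$-good.
\end{theorem}

\begin{proof}
Let $K$, $M$ and $W$ be as in Section~\ref{sec:combs}. We must show that $|M|<16^rkn$. By Propositions~\ref{prop:long} and~\ref{prop:large}, every comb has at most $2n$ teeth, and at most $r-1$ of them are large.

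First let $B$ be a cluster of $W$ contained in $M$. Descend from $B$ to a leaf, always moving to a child of largest size and discarding the other child. The discarded left children, taken in reverse order, form a comb with empty handle, and so do the discarded right children. Now retrace the path from the leaf to $B$. At most $2r-2$ steps restore a large tooth, and each of these at most doubles the size of the cluster. There are at most $4n$ other steps, each adding at most two vertices. Hence
\begin{equation}\label{eq:cluster}
|B|\leq 2^{2r-2}(1+8n)\leq 4^{r+1}n.
\end{equation}

If $K=\emptyset$, we are done by taking $B=M$. Otherwise, partition $M$ into the maximal clusters of $W$ contained in $M$. The parent of each part meets $K$, and by Fact~\ref{fact:subtree} the intersection is one of the $2|K|-1$ clusters of $K$. Group the parts according to this intersection and to whether they are left or right children. There are fewer than $4k$ groups.

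Each group is a comb. Indeed, its parents are distinct and share a vertex of $K$, so they are strictly nested. A smaller parent meets $K$, so within a larger parent it lies in the child that is not the tooth. By \eqref{eq:cluster}, each group therefore covers at most $2\cdot 2n+(r-1)4^{r+1}n\leq r4^{r+1}n$ vertices. Consequently $|M|<r4^{r+2}kn\leq 16^rkn$.
\end{proof}

The induction starts from a standard random coloring, as in \cite{PRS,S}.

\begin{proposition}\label{prop:base}
If $n\geq\max\{k+1,8\}$ and $N=2^{\lfloor n^2/20\rfloor}$, then the subsets of $[N]$ have a $(3,n,k)$-good coloring.
\end{proposition}

\begin{proof}
Color the subsets independently and uniformly at random. There are at most $N^{k+1}N^n\leq N^{2n}\leq 2^{n^3/10}$ choices of a kernel of size at most $k$ and a universe of petals of size $n$. Each resulting daisy is monochromatic with probability $2^{1-\binom n3}$. Since $\binom n3>n^3/10+1$ for $n\geq 8$, the expected number of monochromatic daisies is less than one.
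\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $a_r=\prod_{j=4}^r16^j$, so that $a_3=1$, and let $c_r=1/(25a_r^2)$. Given $m\geq k^{r-2}/c_r$, put
\[
x=\frac{m}{a_rk^{r-3}}\qquad\text{and}\qquad n=\lfloor x\rfloor .
\]
Then $n\geq 25a_rk\geq k+r+20$, and in particular $\lfloor n^2/20\rfloor\geq x^2/25=c_rk^{6-2r}m^2$.

Start with the coloring from Proposition~\ref{prop:base} and apply Theorem~\ref{th:stepup} with petal sizes $4,\ldots,r$ in turn, each time relabeling the ground set by an initial segment of the positive integers. The result is an $(r,a_rk^{r-3}n,k)$-good coloring on a ground set of size $t_{r-2}(\lfloor n^2/20\rfloor)$. As $a_rk^{r-3}n\leq m$, it has no monochromatic $(r,m,k)$-daisy. Therefore
\[
D_r(m,k)>t_{r-2}\big(\lfloor n^2/20\rfloor\big)\geq t_{r-2}\big(c_rk^{6-2r}m^2\big).\qedhere
\]
\end{proof}

\end{document}
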